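\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ann}{\mathrm{Ann}}

\title{Natural equations and the classification of generic\\
parabolic Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic parabolic Monge--Amp\`ere equation (PMA) is encoded by a four-parameter
family of curves in projective $3$-space. By a theorem of Catalano Ferraioli and
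Vinogradov, the projective invariants of these curves solve the contact equivalence
problem for generic PMAs through the principle of $n$ invariants. Their proof relies
on a computer calculation. We give a short proof that needs none. The two projective
curvatures of a PMA can be prescribed arbitrarily by solving one linear ordinary
differential equation. Therefore \emph{any} five of the curvatures and their
arc-length derivatives are independent, and any such five classify the equations in
general position. We also show that the two particular quintuples used in the original
proof are dependent, so that the new argument repairs that proof as well.
\end{abstract}

\noindent\emph{Keywords:} parabolic Monge--Amp\`ere equations, contact
transformations, differential invariants, projective curves.

\noindent\emph{MSC:} 53A55, 53D10, 53A20, 35K96.

\section{Introduction}

The question of when two Monge--Amp\`ere equations differ only by a contact
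transformation goes back to Lie; see \cite{KLR} for its history. Generic hyperbolic
equations were classified by means of differential invariants in \cite{MVY}. Normal
forms of parabolic equations were obtained in \cite{BG,AMP}.

The subject of this article is the classification of generic parabolic
Monge--Amp\`ere equations (PMAs) by Catalano Ferraioli and Vinogradov \cite{CV}.
Following \cite{V}, they represent such an equation by a \emph{projective curve bundle}
(PCB), that is, by a curve in each projectivized cotangent space of a $4$-manifold
\cite[Theorem~3]{CV}. Their main result \cite[Theorem~4]{CV} states that the
projective invariants of these curves suffice to classify generic PMAs by the
\emph{principle of $n$ invariants} \cite{AVL}. This means two things. First, five of
these invariants are independent, and so form a chart for an equation in general
position. Second, the expression of the equation in that chart is a complete
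invariant. The substance lies in the first claim. In \cite{CV} it is approached by
evaluating the invariants of one chosen equation on a computer, with results too long
to print. We know of no other proof.

We go in the opposite direction: we choose the invariants and construct the equation.
A projective curve is recovered from its curvatures by solving a linear ordinary
differential equation, and this can be done with four parameters. The resulting family
of curves defines a PMA if a certain $1$-form is contact. This condition involves only
the \emph{initial data} of the linear equation, whereas the curvatures involve only its
\emph{coefficients}. Thus the curvatures are arbitrary functions of five variables
(Lemma~\ref{free}), and independence follows at once. The classification is
Theorem~\ref{main}. Everything used in it, including the passage to PCBs and the
invariance of the curvatures, is proved below.

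One statement of \cite{CV} cannot be kept. The auxiliary Theorem~5 of that paper
asserts the independence of two specific quintuples, and this is false: both contain an
invariant that equals $-1$ identically. Theorem~\ref{main} supplies correct quintuples
in their place.

The directing distribution, the PCB and the use of its projective invariants are due to
\cite{V,CV}. The type of a line field is studied also in \cite{AMP}, with a numbering
shifted by one. The canonical form of a fourth-order equation, its invariants and the
link between dual curves and adjoint operators belong to Halphen \cite{H} and
Wilczynski \cite{W}; our derivation follows the modern treatment by operators on
densities \cite[Chapter~2]{OT}. Wilczynski's invariants are applied fibrewise to other
geometric structures in \cite{Do,DZ}. Our contribution is Lemma~\ref{free}, its use in
Theorem~\ref{main}, and the correction just mentioned.

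Section~2 recalls the definitions. Section~3 passes from equations to PCBs, and
section~4 constructs the invariants. The proof of the classification is completed in
section~5. Section~6 contains the correction, and section~7 gives examples. Our
conventions are these:
\begin{itemize}
\item everything is smooth, real and local, and cube roots are real;
\item $Z(\cdot)$ is the Lie derivative along a vector field $Z$, and $Z^k(\cdot)$ is its
$k$-th iterate; for a function $g$ we also write $g'=Z(g)$;
\item $\langle\,\cdot\,\rangle$ is the span of vector fields, and $\Ann(\,\cdot\,)$ is
the common kernel of $1$-forms;
\item $\cC=\Ann(U)$ is a contact distribution on a $5$-manifold $\cM$, and $\bot$ is
the orthogonal complement in $\cC$ with respect to $dU$.
\end{itemize}

\section{Preliminaries: parabolic Monge--Amp\`ere equations}

As in \cite{CV}, a PMA is a triple $\cE=(\cM,\cC,\cD)$, where $\cD=\cD^\bot$ is a
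Lagrangian distribution in $\cC$. Its solutions are the Legendrian surfaces whose tangent
planes meet $\cD$ nontrivially. An \emph{equivalence} is a diffeomorphism that respects
$\cC$ and $\cD$. In a suitable Darboux chart, $U=du-p\,dx-q\,dy$ and
$\cD=\langle X_1,X_2\rangle$ with
\begin{equation}\label{chart}
X_1=\partial_x+p\partial_u+R\partial_p+S\partial_q,\qquad
X_2=\partial_y+q\partial_u+S\partial_p+T\partial_q .
\end{equation}
Here $R,S,T$ are arbitrary functions, and the equation takes the familiar form
$(u_{xx}-R)(u_{yy}-T)-(u_{xy}-S)^2=0$; see \cite[\S2.2]{AMP}. By a \emph{jet of a PMA}
we mean a jet of $(R,S,T)$.

Suppose that $\cD_{(1)}=\cD+[\cD,\cD]$ is $3$-dimensional. It lies in $\cC$ because $\cD$
is Lagrangian. The line field $\cR=\cD_{(1)}^\bot\subset\cD$ is the \emph{directing
distribution}. If $[X_1,X_2]=M_2\partial_p+M_1\partial_q$, then $\cR$ is spanned by
$M_1X_1-M_2X_2$.

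\begin{definition}
Let $\cR=\langle Z\rangle$. The equation $\cE$ is \emph{generic} if at every point $\cD$
is the kernel of the bundle map
\begin{equation}\label{generic}
\cD_{(1)}\longrightarrow T\cM/\cD_{(1)},\qquad Y\longmapsto[Z,Y].
\end{equation}
\end{definition}

\section{Directing distributions and projective curve bundles}

Let $\cS=\langle Z\rangle$ be any line field in $\cC$. If a $1$-form $\omega$ vanishes on
$Z$, then so does $Z(\omega)=i_Zd\omega$, and $(fZ)(\omega)=fZ(\omega)$. Hence the spaces
\[
\cS_k=\Ann\bigl(U,Z(U),\dots,Z^k(U)\bigr)
\]
contain $\cS$ and do not depend on the choice of $Z$ and $U$. We have $\cS_0=\cC$ and
$\cS_1=\cS^\bot$. The line field is of \emph{type $3$} if $U,Z(U),Z^2(U),Z^3(U)$ are
everywhere independent, that is, if $\cS_3=\cS$.

For a vector field $Y\in\cS_k$ and $j\le k$, the Leibniz rule gives
$Z^{j+1}(U)(Y)=-Z^j(U)([Z,Y])$. Therefore, with $\cS_{-1}=T\cM$,
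\begin{equation}\label{key}
[Z,Y]\in\cS_{k-1},\qquad\text{and at each point}\qquad
Y\in\cS_{k+1}\iff[Z,Y]\in\cS_k .
\end{equation}

\begin{proposition}\label{type}
The map $\cD\mapsto\cR$ is a bijection from generic PMAs on $(\cM,\cC)$ to line fields
of type $3$. Its inverse is $\cS\mapsto\cS_2$.
\end{proposition}

\begin{proof}
Let $\cD=\langle Z,X\rangle$ be generic and put $\cS=\cR=\langle Z\rangle$. Then
$\cS_1=\cD_{(1)}$. By \eqref{key} the kernel of \eqref{generic} is $\cS_2$, so
$\cS_2=\cD$. Since $[Z,X]$ is nowhere in $\cS_2$, the field $X$ is nowhere in $\cS_3$.
Thus $\cS_3=\cS$.

Conversely, let $\cS$ be of type $3$ and put $\cD=\cS_2=\langle Z,X\rangle$. This plane
is Lagrangian, because $X\in\cS^\bot$. By \eqref{key}, $[Z,X]$ lies in $\cS_1$ and
nowhere in $\cS_2$. So $\cD_{(1)}=\cS_1$ and $\cR=\cS$, and the kernel of
\eqref{generic} is $\cS_2=\cD$.
\end{proof}

A PCB over a $4$-manifold $W$ is a subbundle $\pi:K\to W$ of $PT^*W$ whose fibres are
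curves. A point of $K$ is a hyperplane in a tangent space of $W$. The preimages of these
hyperplanes under $d\pi$ form a distribution $\cC_\pi$ on $K$. The PCB is \emph{regular}
if $\cC_\pi$ is contact and the vertical line field is of type $3$.

\begin{theorem}\label{pcb}
Germs of generic PMAs, up to equivalence, correspond bijectively to germs of regular
PCBs, up to diffeomorphisms of the base.
\end{theorem}

\begin{proof}
A regular PCB carries a generic PMA by Proposition~\ref{type}. Given a generic PMA,
choose coordinates $(t,x)=(t,x_1,\dots,x_4)$ with $\cR=\langle\partial_t\rangle$, and let
$W$ be the space of the $x$'s. Since $U(\partial_t)=0$,
\begin{equation}\label{U}
U=\sum_{i=1}^4u_i(t,x)\,dx_i .
\end{equation}
As $U$ and $\partial_t(U)$ are independent, the map $(t,x)\mapsto(x,[u_1:\dots:u_4])$
embeds the germ of $\cM$ in $PT^*W$. It takes $\cC$ to $\cC_\pi$ and $\cR$ to the
vertical line field, so its image is a regular PCB carrying the given equation.

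The embedding sends a point $\theta$ to the hyperplane $d\pi(\cC(\theta))$. Hence a
diffeomorphism that respects $\cC$ and $\cR$ descends to the bases and coincides with the
lift of the induced map. Conversely, a lift that matches two PCBs respects $\cC_\pi$ and
the fibres, and so is an equivalence by Proposition~\ref{type}.
\end{proof}

\section{Differential invariants of projective curve bundles}

Let $\cE$ be generic and $\cR=\langle Z\rangle$. The forms $U,\dots,Z^3(U)$ are a basis
of the $1$-forms that vanish on $Z$. So there is exactly one operator
\[
\Delta=Z^4+r_1Z^3+r_2Z^2+r_3Z+r_4\qquad\text{with}\quad\Delta(U)=0 .
\]
Below, products of operators and functions are compositions. Passing from $(Z,U)$ to
$(fZ,hU)$ replaces $\Delta$ by $f^4h\Delta h^{-1}$, since this operator annihilates $hU$
and is monic in $fZ$. From $(fZ)^4=f^4Z^4+6f^3f'Z^3+\cdots$ we see that $r_1$ is
replaced by
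\begin{equation}\label{r1}
f\,\bigl(r_1-4h'/h-6f'/f\bigr).
\end{equation}
Taking $f=1$ and $h'/h=r_1/4$ makes $r_1$ vanish. The remaining freedom is a factor $h$
with $h'=0$, which commutes with $\Delta$. Thus $Z$ alone determines an operator and a
function
\[
\Delta_Z=Z^4+r_2Z^2+r_3Z+r_4,\qquad \Theta_Z=\tfrac14(r_3-r_2').
\]

\begin{lemma}\label{theta}
$\Theta_{fZ}=f^3\,\Theta_Z$ for every nowhere vanishing function $f$.
\end{lemma}

\begin{proof}
By \eqref{r1}, the factor $h=|f|^{-3/2}$ keeps $r_1=0$. Hence
$\Delta_{fZ}=|f|^{5/2}\Delta_Z|f|^{3/2}$. Let $*$ be the formal adjoint, which fixes
functions, reverses products and sends $Z$ to $-Z$. Then
\[
\Delta_Z-\Delta_Z^*=8\Theta_Z\,Z+4\Theta_Z'.
\]
The adjoint relative to $fZ$ is $A\mapsto fA^*f^{-1}$, and it takes $\Delta_{fZ}$ to
$|f|^{5/2}\Delta_Z^*|f|^{3/2}$. Subtracting this from $\Delta_{fZ}$ and comparing leading
terms gives $8\Theta_{fZ}\,fZ=8f^4\Theta_Z\,Z$.
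\end{proof}

From now on we work where $\Theta_Z\ne0$, as does \cite[Remark~3]{CV}. By
Lemma~\ref{theta}, $N=\Theta_Z^{-1/3}Z$ is the unique generator of $\cR$ with
$\Theta_N=1$. Consequently
\begin{equation}\label{canon}
\Delta_N=N^4+NaN+4N+c
\end{equation}
for uniquely determined functions $a$ and $c$. Put
\begin{equation}\label{kappa}
\kappa_1=c-\tfrac3{10}N^2(a)-\tfrac9{100}a^2,\qquad \kappa_2=-\tfrac{18}5\,a .
\end{equation}

\begin{proposition}\label{inv}
The field $N$ and the functions $N^j(\kappa_i)$, $i=1,2$, $j\ge0$, are contact
differential invariants of $\cE$. On each fibre of the associated PCB they are
projective differential invariants of that fibre.
\end{proposition}

\begin{proof}
No choice is left in $N$, $a$ and $c$, so every equivalence preserves them. They depend
on finitely many derivatives of the data. Indeed, $h\Delta h^{-1}$ is obtained from
$\Delta$ by substituting $Z-h'/h$ for $Z$, and in the two normalizations above $h'/h$ is
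$r_1/4$ and $\Theta_Z'/(2\Theta_Z)$, respectively.

In the coordinates \eqref{U}, with $Z=\partial_t$ and $x$ fixed, $\Delta$ is the monic
operator whose kernel is spanned by the homogeneous coordinates $u_1,\dots,u_4$ of the
curve. A projective transformation does not change this span. The factors $f$ and $h$
account for changes of the parameter and of the homogeneous coordinates.
\end{proof}

\begin{remark}\label{same}
The constants in \eqref{kappa} serve only to match \cite{W,CV}. There, an operator
$Z^4+6P_2Z^2+4P_3Z+P_4$ is assigned the functions
\begin{gather*}
\Theta_3=P_3-\tfrac32P_2',\qquad
\Theta_4=P_4-2P_3'+\tfrac65P_2''-\tfrac{81}{25}P_2^2,\\
\Theta_{3\cdot1}=6\Theta_3\Theta_3''-7(\Theta_3')^2-\tfrac{108}5P_2\Theta_3^2,
\end{gather*}
and the curvatures are $\Theta_4/\Theta_3^{4/3}$ and $\Theta_{3\cdot1}/\Theta_3^{8/3}$.
For \eqref{canon} the three functions equal $1,\kappa_1,\kappa_2$. So $\kappa_1$,
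$\kappa_2$ and $N$ are the invariants $\kappa_1$, $\kappa_2$ and $N_1$ of \cite{CV}.
\end{remark}

\section{Classification of generic parabolic Monge--Amp\`ere equations}

\begin{lemma}\label{free}
For any two functions $k_1,k_2$ of $(t,x_1,\dots,x_4)$ there is a generic PMA near the
origin of $\mathbb R^5$ with $N=\partial_t$, $\kappa_1=k_1$ and $\kappa_2=k_2$.
\end{lemma}

\begin{proof}
Solve \eqref{kappa} for $a$ and $c$ by setting $a=-\frac5{18}k_2$ and
$c=k_1+\frac3{10}a_{tt}+\frac9{100}a^2$. Let $U=\sum u_i(t,x)\,dx_i$ be the solution of the
linear ordinary differential equation
\[
U_{tttt}+(aU_t)_t+4U_t+cU=0,
\]
in which $x$ is a parameter, with the following initial data at $t=0$:
\[
U=dx_1+x_3\,dx_4,\qquad U_t=dx_2,\qquad U_{tt}=dx_3,\qquad U_{ttt}=dx_4 .
\]
At the origin $U=dx_1$ and $dU=dt\wedge dx_2+dx_3\wedge dx_4$, so $U$ is a contact form
nearby. The four initial forms are independent, so $\langle\partial_t\rangle$ is of type
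$3$. By Proposition~\ref{type} it is the directing distribution of a generic PMA. The
operator that annihilates $U$ already has the form \eqref{canon} with $N=\partial_t$.
Hence the invariants are the prescribed ones.
\end{proof}

Fix a quintuple $I=(I_1,\dots,I_5)$ of invariants. Call a generic PMA
\emph{$I$-regular} at a point $\theta$ if $\Theta_Z\neq0$ and
$dI_1\wedge\dots\wedge dI_5\ne0$ at $\theta$. In that case $I$ is a chart near $\theta$,
and we can write
\[
N=\sum_{s=1}^5n_s(I)\,\frac{\partial}{\partial I_s},\qquad
U=\sum_{s=1}^5v_s(I)\,dI_s .
\]
The \emph{normal form} of $(\cE,\theta)$ consists of the point
$I(\theta)\in\mathbb R^5$ and the germs at this point of $(n_1,\dots,n_5)$ and
$[v_1:\dots:v_5]$.

\begin{theorem}\label{main}
Let $I$ consist of any five distinct members of the family of projective invariants
$N^j(\kappa_i)$, $i=1,2$, $j\ge0$.
\begin{enumerate}
\item[(i)] The invariants $I_1,\dots,I_5$ are independent. More precisely, $I$-regular
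generic PMAs exist, and their jets of any sufficiently high order form an open dense set
among the jets of all PMAs.
\item[(ii)] Let $\cE$ be $I$-regular at $\theta$. A germ $(\tilde\cE,\tilde\theta)$ is
equivalent to $(\cE,\theta)$ if and only if it is $I$-regular and has the same normal
form. The equivalence is then unique and equals $\tilde I^{-1}\circ I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $I_s=N^{j_s}(\kappa_{i_s})$. Apply Lemma~\ref{free} to the polynomials
\[
k_i=\sum_{s\le4,\ i_s=i}x_s\,\frac{t^{j_s}}{j_s!}
\;+\;\delta_{i,i_5}\,\frac{t^{j_5+1}}{(j_5+1)!},\qquad i=1,2 .
\]
Then $I_s=\partial_t^{j_s}k_{i_s}$. The pairs $(i_s,j_s)$ are distinct, so at the origin
$dI_s=dx_s$ for $s\le4$ and $dI_5=dt$. This equation is $I$-regular.

Being generic and $I$-regular is an open condition on a finite jet. For density, use the
chart \eqref{chart} and $Z=M_1X_1-M_2X_2$. Genericity is the nonvanishing of
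$U\wedge Z(U)\wedge Z^2(U)\wedge Z^3(U)$, whose coefficients are polynomials in the jet.
By Cramer's rule the $r_k$, and hence $\Theta_Z$, lie in the field $\mathbb F$ of rational
functions of the jet. The equation just constructed shows that neither the $4$-form nor
$\Theta_Z$ is identically zero. By the first paragraph of the proof of
Proposition~\ref{inv}, the $I_s$ and their Jacobian lie in the field
$\mathbb F(\Theta_Z^{1/3})$, which is closed under differentiation. The Jacobian does not
vanish near the jet of our equation, so it has an inverse in this field. It is therefore
nonzero outside a proper algebraic subset of the jet space.

(ii) An equivalence $F$ respects $\cC$ and $N$ and satisfies $\tilde I\circ F=I$. So
$\tilde\cE$ is $I$-regular, the normal forms agree, and $F=\tilde I^{-1}\circ I$.
Conversely, if the normal forms agree, then $\tilde I^{-1}\circ I$ takes $\cC$ to
$\tilde\cC$ and $N$ to $\tilde N$. By Proposition~\ref{type} it takes $\cD$ to
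$\tilde\cD$.
\end{proof}

\section{The second projective curve bundle}

This section is not needed for Theorem~\ref{main}. It explains why the quintuples of
\cite{CV} had to be replaced.

Let $\cD=\langle Z,X\rangle$. The bivector $X\wedge Z$ also satisfies a monic equation of
order four in $Z$, which describes the \emph{second} PCB of \cite{CV}. Let $\Lambda_3$,
$\Lambda_4$, $\Lambda_{3\cdot1}$ be the functions of Remark~\ref{same} for this equation.
The invariants
\[
\tau_1=\Lambda_4/\Lambda_3^{4/3},\qquad
\tau_2=\Lambda_{3\cdot1}/\Lambda_3^{8/3},\qquad
\gamma_3=\Lambda_3/\Theta_3
\]
are introduced in \cite[\S7]{CV}. They do not depend on the choice of $Z$, $U$ and $X$.
However, the curves of the second bundle are dual to those of the first, and duality
amounts to taking the adjoint operator.

\begin{proposition}\label{dual}
If $X\in\cD$ is scaled so that $Z^3(U)(X)=1$, then $\Delta^*(X\wedge Z)=0$.
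\end{proposition}

\begin{proof}
Let $g$ be a first integral of $Z$, and write $dg=\sum_{k=0}^3w_kZ^k(U)$. Since
$X\in\cS_2$, we have $w_3=X(g)$. With $w_{-1}=0$, the identity $Z(dg)=0$ reads
\[
w_k'+w_{k-1}=r_{4-k}\,w_3,\qquad k=0,1,2,3 .
\]
Apply $(-Z)^k$ and sum over $k$. The left side telescopes to $-Z^4(w_3)$, which gives
$\Delta^*(w_3)=0$. Now $[Z,Y](g)=Z(Y(g))$ for every field $Y$, so the vector field
$\Delta^*(X)$ annihilates $g$. As $g$ is arbitrary, $\Delta^*(X)$ is a multiple of $Z$.
Hence $\Delta^*(X\wedge Z)=\Delta^*(X)\wedge Z=0$.
\end{proof}

\begin{corollary}
We have $\tau_1=\kappa_1$, $\tau_2=\kappa_2$ and $\gamma_3=-1$. In particular, neither of
the quintuples $(\kappa_1,\kappa_2,\tau_1,\tau_2,\gamma_3)$ and
$(\gamma_3,N(\gamma_3),N^2(\gamma_3),\kappa_1,\kappa_2)$ of \cite[Theorem~5]{CV} is
independent.
\end{corollary}

\begin{proof}
Take $Z=N$ and $\Delta=\Delta_N$. Then $\Delta^*=N^4+NaN-4N+c$, and the formulas of
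Remark~\ref{same} give $\Lambda_3=-1$, $\Lambda_4=\kappa_1$ and
$\Lambda_{3\cdot1}=\kappa_2$.
\end{proof}

\section{Examples}

\begin{example}
Apply Lemma~\ref{free} to $k_1=t$ and $k_2=x_1+x_2t+x_3t^2/2+x_4t^3/6$. The Jacobian of
$\bigl(\kappa_1,\kappa_2,N(\kappa_2),N^2(\kappa_2),N^3(\kappa_2)\bigr)$ is triangular and
equals $1$. This quintuple can be used wherever \cite{CV} uses one of its own.
\end{example}

\begin{example}\label{flat}
For $k_1=k_2=0$, all curves of the PCB are projectively equivalent to one orbit of a
one-parameter group. Every scalar projective invariant is then constant. So the
restriction to equations in general position is inherent in the principle of $n$
invariants, as is also noted in \cite[\S9]{CV}.
\end{example}

\begin{example}
A nonconstant $\gamma_3$ is reported in \cite[Example~1]{CV} for
\[
Z=x(\partial_x+p\partial_u)+u(\partial_y+q\partial_u)+\partial_p+\partial_q .
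\]
Put $\alpha=x\,dp-dx$, $\beta=(xp+uq)\,dq-du$, $\delta=x\,dq-dx$ and
$\varepsilon=u\,dq-dy$. Then $U=-\beta+p\delta+q\varepsilon$, and
\begin{gather*}
Z(U)=\alpha+\varepsilon,\qquad Z^2(U)=\alpha+\beta,\qquad Z^3(U)=q\beta+(p+1)\delta,\\
Z^4(U)=-q\alpha+(1+q^2)\beta+(pq+p+q+2)\delta .
\end{gather*}
Thus $(r_1,r_2,r_3,r_4)=(-q-2,\,2q,\,-q,\,1)$. In terms of Wilczynski's coefficients
$p_1=r_1/4$, $p_2=r_2/6$, $p_3=r_3/4$, one has
\[
\Theta_3=p_3-p_1''-3p_1p_2+2p_1^3-\tfrac32(p_2-p_1^2-p_1')'
=-\tfrac1{32}(q^3-2q^2-2q+12).
\]
The expression printed in \cite{CV} in place of $\Theta_3$ is
$2q+6q(q+2)-2(q+2)^3+3$. This is exactly what the same formula gives if $r_i$ is
substituted for $p_i$. The discrepancy therefore appears to come from the omission of the
factors $4,6,4$ in the machine computation.
\end{example}

\section{Concluding remarks}

Equations such as that of Example~\ref{flat}, for which $\Theta_Z\ne0$ but no quintuple
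is a chart, can still be compared by means of a canonical frame. The $4$-forms
\[
i_N(U\wedge dU\wedge dU)\qquad\text{and}\qquad U\wedge N(U)\wedge N^2(U)\wedge N^3(U)
\]
vanish nowhere and are annihilated by $i_N$, so they are proportional. Under
$U\mapsto hU$ they are multiplied by $h^3$ and $h^4$. Hence exactly one contact form $U$
makes them equal. For this $U$, define $X\in\cC$ by $i_XdU=N^2(U)$ on $\cC$. Then $X$
lies in $\cD$ and nowhere in $\cR$. By \eqref{key}, the fields $N,X,N(X),N^2(X),N^3(X)$
form a frame, whose first two members span $\cD$ and whose first four span $\cC$. The
equivalences of two such equations are therefore precisely the diffeomorphisms that match
their frames.

Generic PMAs with $\Theta_Z\equiv0$ have no projective curvatures. They lie outside the
scope of both \cite{CV} and the present article.

\begin{thebibliography}{99}

\bibitem{AVL} D.~V.~Alekseevskij, A.~M.~Vinogradov and V.~V.~Lychagin,
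\emph{Geometry I: Basic Ideas and Concepts of Differential Geometry},
Encyclopaedia Math. Sci. 28, Springer, 1991.

\bibitem{AMP} R.~Alonso-Blanco, G.~Manno and F.~Pugliese,
Normal forms for Lagrangian distributions on 5-dimensional contact manifolds,
\emph{Differential Geom. Appl.} 27 (2009) 212--229. Cited from the preprint
\emph{Normal forms for parabolic Monge--Amp\`ere equations}, arXiv:0707.0683.

\bibitem{BG} R.~L.~Bryant and P.~A.~Griffiths,
Characteristic cohomology of differential systems II: conservation laws for a class of
parabolic equations, \emph{Duke Math. J.} 78 (1995) 531--676.

\bibitem{CV} D.~Catalano Ferraioli and A.~M.~Vinogradov,
Differential invariants of generic parabolic Monge--Amp\`ere equations,
arXiv:0811.3947. All references are to the arXiv text.

\bibitem{Do} B.~Doubrov,
Generalized Wilczynski invariants for non-linear ordinary differential equations,
arXiv:math/0702251.

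\bibitem{DZ} B.~Doubrov and I.~Zelenko,
Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control
systems with one input, arXiv:1301.2797.

\bibitem{H} G.~H.~Halphen,
Sur les invariants des \'equations diff\'erentielles lin\'eaires du quatri\`eme ordre,
\emph{Acta Math.} 3 (1883) 325--380.

\bibitem{KLR} A.~Kushner, V.~Lychagin and V.~Rubtsov,
\emph{Contact Geometry and Non-linear Differential Equations},
Cambridge University Press, 2007.

\bibitem{MVY} M.~Marvan, A.~M.~Vinogradov and V.~A.~Yumaguzhin,
Differential invariants of generic hyperbolic Monge--Amp\`ere equations,
\emph{Cent. Eur. J. Math.} 5 (2007) 105--133.

\bibitem{OT} V.~Ovsienko and S.~Tabachnikov,
\emph{Projective Differential Geometry Old and New},
Cambridge University Press, 2005.

\bibitem{V} A.~M.~Vinogradov,
On the geometry of second-order parabolic equations with two independent variables,
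\emph{Dokl. Math.} 78 (2008) 887--890.

\bibitem{W} E.~J.~Wilczynski,
\emph{Projective Differential Geometry of Curves and Ruled Surfaces},
Teubner, Leipzig, 1906.

\end{thebibliography}

\end{document}
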